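# The Minimal Resolution Conjecture holds on every nonplanar integral surface in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel proved Mustaţă's Minimal Resolution Conjecture for points on a general quartic surface in characteristic zero. We prove it for every integral surface of degree $d\ge2$ in $\mathbb P^3$, with arbitrary singularities and in any characteristic. The proof degenerates the surface, within its projective equivalence class, to $d$ planes through a line.

## 1. Introduction

Let $k$ be an algebraically closed field and $R=k[x,y,z,w]$. Let $S=V(F)\subset\mathbb P^3$ be an integral surface of degree $d$. Put
$$H(m)=\dim (R/(F))_m,\qquad h(m)=H(m)-H(m-1).$$
These functions depend only on $d$. Let $X$ be a set of $n$ general points of $S$, and define $e$ and $t$ by
$$n=H(e-1)+t,\qquad 1\le t\le h(e).$$
Write $\beta_{i,j}=\dim\operatorname{Tor}_i(R/I_X,k)_j$. For large $n$, the Betti table of $X$ is that of $S$ with at most two further rows. Mustaţă's *Minimal Resolution Conjecture* (MRC) [M, FMP] predicts that these rows have no redundant terms:
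$$\beta_{1,e+1}\,\beta_{2,e+1}=0,\qquad \beta_{2,e+2}\,\beta_{3,e+2}=0 .$$

### Previous results

The analogous statement for general points of $\mathbb P^3$ is due to Ballico and Geramita [BG]. On surfaces in $\mathbb P^3$, the MRC was known in the following cases.

* On any surface, for the two extreme values $t=h(e)$ and $t=h(e)-1$ (Mustaţă [M]).
* On smooth quadrics (Giuffrida, Maggioni and Ragusa [GMR]).
* On smooth cubics. Casanellas [C] treated certain cardinalities. Migliore and Patnott [MP], who also allow isolated double points, and Miró-Roig and Pons-Llopis [MRP] treated all cardinalities.
* On a general quartic in characteristic zero (Boij, Migliore, Miró-Roig and Nagel [BMMN]).

The authors of [BMMN] explain why their liaison argument does not reach higher degrees (§3.4 and Remark 4.2 there). To my knowledge, the conjecture was open for general surfaces of each degree $d\ge5$, and for arbitrary smooth quartics.

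### The new result

For an integer $a$, write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

**Theorem 1.** *Let $S\subset\mathbb P^3$ be any integral surface of degree $d\ge2$, in any characteristic. Let $X$ be a set of $n\ge5$ general points of $S$. Put*
$$\mu=3h(e-1)-h(e-2)-3t,\qquad \nu=h(e-1)-3t,$$
*and let $\epsilon=1$ if $d\le e$ and $\epsilon=0$ otherwise. Then the minimal free resolution of $I_X$ is*
$$0\to\begin{matrix}R(-e-2)^{\nu_+}\\ \oplus\\ R(-e-3)^{t}\end{matrix}\to\begin{matrix}R(-e-1)^{\mu_+}\\ \oplus\\ R(-e-2)^{\nu_-}\end{matrix}\to\begin{matrix}R(-d)^{\epsilon}\oplus R(-e)^{h(e)-t}\\ \oplus\\ R(-e-1)^{\mu_-}\end{matrix}\to I_X\to0 .$$
*In particular, the MRC holds on $S$.*

For example, 100 general points on any integral quintic have the resolution
$$0\to R(-10)^{20}\to R(-9)^{35}\to R(-5)\oplus R(-7)^{10}\oplus R(-8)^5\to I_X\to0 .$$

The cases $n\le4$ are just linearly independent points. The hypothesis $d\ge2$ is necessary. Indeed, $\binom{e+2}{2}-1$ general points of a plane, with $e\ge2$, have both minimal generators and a minimal Koszul syzygy in degree $e+1$. Thus **an integral surface in $\mathbb P^3$ satisfies the MRC if and only if it is not a plane.**

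### Method

We use the standard translation of the MRC into a maximal rank problem for vector bundles ([HS], [FMP, Proposition 1.6]). We then degenerate $S$ to $d$ planes through a line. The bundles have rank three, and on three planes the relevant spaces of sections have dimension divisible by three. So planes can be removed three at a time, and it remains to treat $d=2,3,4$ by explicit constructions.

The removal step is a form of Hirschowitz's *méthode d'Horace*. Farkas and Larson use a similar divisibility argument on reducible curves [FL, §2.1].

No previously known case of the conjecture is used. Besides basic facts about syzygies and Bertini's theorem, we use the following.

* **Hilbert–Burch** [E, Theorem 20.15]. If the maximal minors of an $(e+1)\times e$ matrix over a polynomial ring generate a proper ideal of height at least two, then the matrix and its signed maximal minors give a free resolution of that ideal.
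* **Fogarty's theorem** [F]. The Hilbert scheme of $n$ points of $\mathbb A^2$ is irreducible.
* **Cohomology on $\mathbb P^3$.** Let $\mathcal T$ and $\Omega$ be the tangent and cotangent bundles. The Euler sequence and Serre duality give $H^1(\Omega(m))=0$ for $m\ne0$, $H^1(\mathcal T(m))=0$ for all $m$, and $H^2(\mathcal T(m))=0$ for $m\ne-4$.

## 2. Evaluation maps

Let $E_1=\Omega(1)$ and $E_2=\wedge^2E_1\cong\mathcal T(-2)$. Both have rank three. Put $V^i_e=H^0(\mathbb P^3,E_i(e))$. Then
$$V^1_e=\{(a,b,c,g)\in R_e^4: xa+yb+zc+wg=0\},\qquad V^2_e=R_{e-1}^4/R_{e-2}\cdot(x,y,z,w).$$
An element of $V^1_e$ vanishes on a subscheme exactly when its four entries do. The class of $(a,b,c,g)$ in $V^2_e$ vanishes on a subscheme exactly when the $2\times2$ minors of
$$\begin{pmatrix}x&y&z&w\\ a&b&c&g\end{pmatrix}$$
do. Both spaces are zero for $e\le0$.

For any surface $\Sigma=V(F)$ of degree $d$, put $V^i_e(\Sigma)=V^i_e/FV^i_{e-d}$. The Koszul resolutions of $E_1$ and $E_2$ show that its dimension $v_i(d,e)$ is
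$$v_1(d,e)=6H(e-1)-4H(e-2)+H(e-3),\qquad v_2(d,e)=4H(e-1)-H(e-2).\tag{1}$$
We will need these values:

| $d$ | $v_1(d,e)$ | $v_2(d,e)$ |
|---|---|---|
| 2 | $3e^2+4e\quad(e\ge2)$ | $3e^2+2e-1\quad(e\ge2)$ |
| 3 | $3e(3e+1)/2\quad(e\ge3)$ | $3e(3e-1)/2\quad(e\ge2)$ |
| 4 | $6e^2-4e+4\quad(e\ge4)$ | $6e^2-8e+6\quad(e\ge3)$ |

A subscheme $X\subset\Sigma$ of length $n$ gives an evaluation map
$$\rho^i_X:V^i_e(\Sigma)\to H^0(E_i(e)|_X)\cong k^{3n}.$$
It has maximal rank exactly when $\dim\ker\rho_X^i\le(v_i(d,e)-3n)_+$.

**Theorem 2.** *Let $S$ be a reduced surface of degree $d\ge2$. For every $i\in\{1,2\}$, $e\ge2$ and $n\ge0$, there is a set $X$ of $n$ points of $S$ for which $\rho^i_X$ has maximal rank.*

**Proof that Theorem 2 implies Theorem 1.** Since $n\ge5$ and $H(1)=4$, we have $e\ge2$. Since $S^n$ is irreducible, both $\rho^1_X$ and $\rho_X^2$ have maximal rank for general $X$.

The Hilbert function of a general $X$ is $\min(H(m),n)$. So $I=I_X$ agrees with $(F)$ in degrees less than $e$, and has regularity $e+1$. Its projective dimension is two.

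By the Koszul complex, $\operatorname{Tor}_i(I,k)_{i+m}$ is the space of Koszul cycles in $\wedge^iR_1\otimes I_m$ modulo the boundaries of $\wedge^{i+1}R_1\otimes I_{m-1}$. For $m<e$ it is the same as for $(F)$. For $m>e+1$ it is zero. For $m=e$ and $i=0$, we get $H(e)-n=h(e)-t$ generators, together with $F$ if $d=e$.

Now let $m=e$ and $i\in\{1,2\}$. The cycles are the elements of $V^i_e$ vanishing on $X$. The boundaries are the same as for $(F)$. As $(F)$ is free, these equal the cycles for $(F)$, which form $FV^i_{e-d}$. Hence
$$\beta_{i+1,e+i}=\dim\ker\rho^i_X=(v_i(d,e)-3n)_+ .$$
By (1), $v_1(d,e)-3n=\mu$ and $v_2(d,e)-3n=\nu$. Thus $\beta_{2,e+1}=\mu_+$ and $\beta_{3,e+2}=\nu_+$.

Finally, compare coefficients in
$$\sum_{i,j}(-1)^i\beta_{i,j}\zeta^j=(1-\zeta)^3\Big(\sum_{m<e}h(m)\zeta^m+t\zeta^e\Big).$$
This gives $\beta_{2,e+1}-\beta_{1,e+1}=\mu$, $\ \beta_{3,e+2}-\beta_{2,e+2}=\nu$ and $\beta_{3,e+3}=t$, which determines the remaining Betti numbers. ∎

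## 3. Reduction to planes through a line

Let $L=V(z,w)$. A *book* of degree $d$ is a union $\Sigma$ of $d$ distinct planes containing $L$. A section in $V^i_e$ is zero in $V^i_e(\Sigma)$ exactly when it vanishes on each plane. Consider the following statement.

> $M_i(d,e)$: for every book $\Sigma$ of degree $d$ and every $n\ge0$, there is a subscheme $X\subset\Sigma\smallsetminus L$ of length $n$ such that $\rho^i_X$ has maximal rank on $V^i_e(\Sigma)$.

The variety $\Sigma\smallsetminus L$ is a disjoint union of affine planes. By Fogarty's theorem and semicontinuity, such an $X$ can be replaced by a reduced one. It can also be made to avoid any given surface containing no plane of $\Sigma$.

Removing points preserves surjectivity, and adding points preserves injectivity. It is therefore enough to check $M_i(d,e)$ for the *critical lengths* $\lfloor v_i(d,e)/3\rfloor$ and $\lceil v_i(d,e)/3\rceil$.

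**Theorem 3.** *$M_i(d,e)$ holds for $i=1,2$ and all $d,e\ge2$.*

**Proof that Theorem 3 implies Theorem 2.** Since $S=V(F)$ is reduced, a general line meets it in $d$ distinct points. Choose coordinates so that $V(x,y)$ is such a line, and set
$$S_\tau=V\big(F(\tau x,\tau y,z,w)\big).$$
These surfaces form a flat family over $\mathbb A^1$. For $\tau\ne0$, the surface $S_\tau$ is projectively equivalent to $S$. The form $F(0,0,z,w)$ is squarefree, so $S_0$ is a book.

The $n$-fold fibre product of this family is flat over $\mathbb A^1$, so its projection to $\mathbb A^1$ is an open map. Consider the open subset of tuples of distinct points at which evaluation of $V^i_e$ has rank at least $\min(v_i(d,e),3n)$. By Theorem 3 it meets the fibre over $0$. Hence it meets the fibre over some $\tau\neq0$. Since $E_i$ is invariant under projective transformations, the result follows for $S$. ∎

The rest of the paper proves Theorem 3. We begin with two formal steps.

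**Lemma 4.**

(a) *If $e\le d'\le d$, then $M_i(d',e)$ implies $M_i(d,e)$.*

(b) *Suppose that $M_i(d_1,e)$ and $M_i(d_2,e-d_1)$ hold, and that 3 divides $v_i(d_1,e)$ or $v_i(d_2,e-d_1)$. Then $M_i(d_1+d_2,e)$ holds.*

*Proof.* (a) For both degrees the source of the evaluation map is $V^i_e$. Use points on $d'$ of the $d$ planes.

(b) Write $\Sigma=\Sigma_1\cup\Sigma_2$, where $\Sigma_j=V(F_j)$ is a book of degree $d_j$. There is an exact sequence
$$0\to V^i_{e-d_1}(\Sigma_2)\xrightarrow{F_1}V^i_e(\Sigma)\to V^i_e(\Sigma_1)\to0 .$$
Let $X_j\subset\Sigma_j\smallsetminus L$ be finite. The form $F_1$ vanishes on $X_1$ and at no point of $X_2$. So evaluation maps this sequence to the exact sequence
$$0\to H^0(E_i(e-d_1)|_{X_2})\xrightarrow{F_1}H^0(E_i(e)|_{X_1\sqcup X_2})\to H^0(E_i(e)|_{X_1})\to0 .$$
If both outer evaluation maps are injective, or both are surjective, then so is the middle one. The divisibility hypothesis ensures that the lower critical lengths add, and that the upper ones do too. ∎

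## 4. Two kinds of subschemes of a plane

Put $P_m=k[x,y]_m$ and $\mathfrak m=(x,y)$. After a linear change of $z,w$, the planes of a book of degree at most four are the first two, three or four of
$$\Pi_1=V(w),\quad\Pi_2=V(z),\quad\Pi_3=V(w-z),\quad\Pi_4=V(w-\lambda z),\qquad\lambda\ne0,1.$$

Let $\Pi\supset L$ be a plane, with coordinates $x,y,u$, where $u$ is $z$ or $w$. A homogeneous ideal $K\subset k[x,y]$ of finite colength defines a subscheme $\Pi[K]\subset\Pi\smallsetminus L$ of length $\dim k[x,y]/K$. A form $\sum p_j(x,y)u^j$ vanishes on $\Pi[K]$ exactly when every $p_j$ lies in $K$.

The second kind of subscheme depends on an arbitrary linear map.

**Lemma 5.** *Let $e\ge2$ and let $\phi:P_{e-1}\to P_e$ be linear. There is a subscheme $Y_\phi\subset\Pi_1\smallsetminus L$ of length $\binom{e+1}2$ whose saturated ideal $J\subset k[x,y,z]$ has the following properties.*

(a) *$J_{e-1}=0$, and setting $z=0$ gives an isomorphism $J_e\to P_e$. We write its inverse as*
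$$p\mapsto\widetilde p\equiv p+z\,\alpha(p)\pmod{z^2},\qquad\text{where }\alpha:P_e\to P_{e-1}.$$

(b) *The triples $(A,B,C)\in J_e^3$ with $xA+yB+zC=0$ are exactly the triples*
$$\big(\widetilde{yf},\,-\widetilde{xf},\,\widetilde{\phi f}\big),\qquad f\in P_{e-1}.$$

*Moreover, $\phi$ can be chosen so that $\alpha\phi$ is an automorphism of $P_{e-1}$.*

*Proof.* Put $R'=k[x,y,z]$, and consider the map
$$P_{e-1}\otimes R'(-e-1)\to P_e\otimes R'(-e),\qquad f\otimes1\mapsto yf\otimes x-xf\otimes y+\phi(f)\otimes z .$$
Modulo $z$, its matrix in the monomial bases is bidiagonal, and its signed maximal minors are the monomials $x^jy^{e-j}$. So its ideal $J$ of maximal minors has no zero on $L$, and thus has height at least two.

By Hilbert–Burch, the map resolves $J$. Hence $R'/J$ is Cohen–Macaulay of dimension one, $z$ is a nonzerodivisor on it, and $R'/(J,z)=k[x,y]/\mathfrak m^e$. This gives the length and (a). The resolution in degree $e+1$ gives (b).

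For the last assertion, take the coefficient of $z$ in the relation in (b):
$$\phi(f)=y\,\alpha(xf)-x\,\alpha(yf).\tag{2}$$
The linear map $\alpha\mapsto\phi$ defined by (2) is injective. Indeed, if the right side is always zero, then $y^j\alpha(x^jy^{e-j})=x^j\alpha(y^e)$ for all $j$. Taking $j=e$ shows that $y^e$ divides $\alpha(y^e)\in P_{e-1}$. So $\alpha(y^e)=0$, and then $\alpha=0$.

We may therefore prescribe $\alpha$ freely: if $\phi$ is defined from it by (2), then the map in (a) for $Y_\phi$ is the prescribed one.

Put $f_j=x^jy^{e-1-j}$ for $0\le j<e$, and choose distinct nonzero scalars $\delta_0,\dots,\delta_{e-1}$. Read the subscripts of $f_j$ and $\delta_j$ modulo $e$. Prescribe
$$\alpha(x^jy^{e-j})=\delta_jf_j\qquad(0\le j\le e).$$
Then $\alpha(yf_j)=\delta_jf_j$ and $\alpha(xf_j)=\delta_{j+1}f_{j+1}$. By (2),
$$\alpha\phi(f_j)=\delta_{j+1}(\delta_{j+1}-\delta_j)f_{j+1}.$$
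These coefficients are nonzero because $e\ge2$. ∎

**Lemma 6.** *Let $Y_\phi$ be as in Lemma 5, with $\phi$ arbitrary.*

(a) *If $s\in V^1_e$ vanishes on $Y_\phi\sqcup\Pi_2[\mathfrak m^e]$, then for some $f\in P_{e-1}$,*
$$s|_{\Pi_1}=\big(\widetilde{yf},-\widetilde{xf},\widetilde{\phi f},0\big),\qquad s|_{\Pi_2}=(yf,-xf,\phi f,0).$$

(b) *If $s\in V^2_e$ vanishes on $Y_\phi$, then it has a unique representative of the form $(a,b,c,0)$. Let $a_0,b_0,c_0\in P_{e-1}$ be the restrictions of $a,b,c$ to $L$. Then on $\Pi_1$,*
$$(yc-zb,\ za-xc,\ xb-ya)=\big(\widetilde{yc_0},-\widetilde{xc_0},\widetilde{\phi c_0}\big).\tag{3}$$
*In particular, $xb_0-ya_0=\phi c_0$, and $s$ vanishes on $\Pi_1$ if $c_0=0$. If $s$ also vanishes on a scheme $\Pi[K]$ with $\Pi\ne\Pi_1$, then so do $a,b,c$.*

*Proof.* (a) Write $s=(a,b,c,g)$. On $\Pi_2$, each entry has degree $e$ and lies in the ideal generated by $\mathfrak m^e$. So it does not involve $w$, and equals its restriction to $L$. The relation $xa+yb+wg=0$ on $\Pi_2$ then gives $g|_{\Pi_2}=0$. Thus $g|_{\Pi_1}\in J_e$ vanishes on $L$, and is zero by Lemma 5(a). Now apply Lemma 5(b).

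(b) Take any representative $(a,b,c,g)$. The minor $zg-wc$ shows that $zg|_{\Pi_1}\in J$. So $g|_{\Pi_1}\in J_{e-1}=0$, that is, $w$ divides $g$. Subtracting a unique multiple of $(x,y,z,w)$ makes $g=0$.

The left side of (3) consists of minors, so it lies in $J_e^3$. It satisfies the relation of Lemma 5(b), and its first entry restricts to $yc_0$ on $L$. This proves (3). If $c_0=0$, all six minors vanish on $\Pi_1$.

For the last claim, $wa,wb,wc$ are minors up to sign, and $w$ is invertible on $\Pi[K]$. ∎

## 5. Two planes and three planes

**Proposition 7.** *$M_i(2,e)$ holds for $i=1,2$ and $e\ge2$.*

*Proof.* We use the inequality $2\lceil m/3\rceil\le m$, valid for $m\ge2$.

*Case $i=1$.* The critical lengths are $n=e^2+e+r$, with $r=\lfloor e/3\rfloor$ or $\lceil e/3\rceil$. Here $v_1(2,e)-3n=e-3r$.

Let $W\subset P_e$ be spanned by the monomials $x^jy^{e-j}$ with $j\notin\{1,3,\dots,2r-1\}$. It has codimension $r$. The space
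$$N=\{f\in P_{e-1}:xf,yf\in W\}=\langle x^jy^{e-1-j}:2r\le j\le e-1\rangle$$
has dimension $e-2r$. Choose $\phi$ so that the induced map $N\to P_e/W$ has maximal rank. Put
$$X=Y_\phi\sqcup\Pi_2[(W)+\mathfrak m^{e+1}],$$
which has length $n$. By Lemma 6(a), an element of $\ker\rho^1_X$ is determined by a form $f$ with $xf,yf,\phi f\in W$. These forms make up a space of dimension $(e-3r)_+$, as required.

*Case $i=2$.* The critical lengths are $n=e^2+e-r$, with $r=\lfloor(e+1)/3\rfloor$ or $\lceil(e+1)/3\rceil$. Here $v_2(2,e)-3n=3r-e-1$.

Let $W=\langle x^{2j}y^{e-1-2j}:0\le j<r\rangle\subset P_{e-1}$. Then $xW+yW$ has dimension $2r$. Choose $\phi$ so that the induced map $W\to P_e/(xW+yW)$ has maximal rank. The map
$$W^3\to P_e,\qquad(a_0,b_0,c_0)\mapsto xb_0-ya_0-\phi c_0$$
then has a kernel of dimension $(3r-e-1)_+$. Put
$$X=Y_\phi\sqcup\Pi_2[(W)+\mathfrak m^e],$$
which has length $n$.

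Let $s$ vanish on $X$, and represent it as in Lemma 6(b). On $\Pi_2$, the forms $a,b,c$ lie in $W$, and so equal $a_0,b_0,c_0$. This triple lies in the kernel above. If it is zero, then $s$ vanishes on both planes. Hence $\dim\ker\rho^2_X\le(3r-e-1)_+$. ∎

**Proposition 8.** *$M_i(3,e)$ holds for $i=1,2$ and $e\ge2$.*

*Proof.* The case $e=2$ follows from Proposition 7 and Lemma 4(a). Let $e\ge3$, and choose $\phi$ with $\alpha\phi$ invertible. It suffices to find $X$ of length $v_i(3,e)/3$ with $\rho^i_X$ injective.

*Case $i=1$.* Take
$$X=Y_\phi\sqcup\Pi_2[\mathfrak m^e]\sqcup\Pi_3[\mathfrak m^{e-1}],$$
of length $e(3e+1)/2$. Let $s=(a,b,c,g)$ vanish on $X$, and let $f$ be as in Lemma 6(a). Then $zw$ divides $g$, and
$$c\equiv\phi f+z\,\alpha\phi f\pmod{(z,w)^2}.$$
Restrict to $\Pi_3$, with coordinates $x,y,z$. There every entry of $s$ has degree at most one in $z$, because it vanishes on $\Pi_3[\mathfrak m^{e-1}]$. Since $z^2$ divides $g|_{\Pi_3}$, we get $g|_{\Pi_3}=0$.

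The coefficient of $z^2$ in the relation $xa+yb+zc=0$ on $\Pi_3$ now gives $\alpha\phi f=0$. So $f=0$, and all entries of $s$ are divisible by $zw$. As for $g$, they vanish on $\Pi_3$ too.

*Case $i=2$.* Take
$$X=Y_\phi\sqcup\Pi_2[\mathfrak m^{e-1}]\sqcup\Pi_3[\mathfrak m^{e-1}],$$
of length $e(3e-1)/2$. Let $s$ vanish on $X$, and represent it as in Lemma 6(b). The forms $a,b,c$ have degree $e-1$, so they restrict to $a_0,b_0,c_0$ on both $\Pi_2$ and $\Pi_3$. Thus $a-a_0$, $b-b_0$ and $c-c_0$ are divisible by $z(w-z)$. On $\Pi_1$ they are divisible by $z^2$.

The coefficient of $z$ in the third entry of (3) gives $\alpha\phi c_0=0$, so $c_0=0$. The first two entries of (3), taken modulo $z^2$, then give $b_0=a_0=0$. Hence $s$ vanishes on all three planes. ∎

## 6. Four planes

Splitting four planes into two pairs and applying Lemma 4(b) will handle two residue classes of $e$ modulo 3. For the third class we need one initial case and a step from $e-3$ to $e$.

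**Lemma 9.** *$M_1(4,4)$ holds.*

*Proof.* Since $\dim V^1_4=84$, we need a scheme of length 28 on which no nonzero element of $V^1_4$ vanishes.

Choose $\xi_1,\xi_2\in k^*$ with $\xi_1^3\ne\xi_2^3$. In $\Pi_1$, with coordinates $(x:y:z)$, let $Y$ consist of the four points $(\xi_j:0:1)$ and $(0:\xi_j:1)$, together with six general points. The six points lie on no conic. The first four impose independent conditions on cubics, so $Y$ lies on no cubic. Put
$$X=Y\sqcup\Pi_2[\mathfrak m^4]\sqcup\Pi_3[(xy,x^3,y^3)]\sqcup\Pi_4[\mathfrak m^2].$$
Its length is $10+10+5+3=28$.

Let $s=(a,b,c,g)\in V^1_4$ vanish on $X$. As in Lemma 6(a), $g|_{\Pi_2}=0$. Then $g|_{\Pi_1}$ is $z$ times a cubic through $Y$, so it is zero. Thus $zw$ divides $g$.

*Step 1: restriction to $y=0$.* For each entry $u$ of $s$, write
$$u(x,0,z,w)=\sum_{m=0}^4x^{4-m}u_m(z,w),\qquad\deg u_m=m.$$
Vanishing on the last three parts of $X$ gives
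$$z\mid u_m\ \ (m\ge1),\qquad(w-z)\mid u_m\ \ (m\ge2),\qquad(w-\lambda z)\mid u_m\ \ (m\ge3).$$
Since $w$ also divides every $g_m$, we have $g_1=g_2=0$. The relation defining $V^1_4$ gives
$$a_{m+1}+zc_m+wg_m=0,\qquad\text{with }a_5=0 .$$

* For $m=1$: $c_1$ is a scalar multiple of $z$, and $a_2=-zc_1$ is divisible by $w-z$. So $c_1=0$.
* For $m=2$: $c_2$ is a scalar multiple of $z(w-z)$, and $a_3=-zc_2$ is divisible by $w-\lambda z$. So $c_2=0$.
* For $m=4$: $w$ divides $c_4$.

Therefore $c(x,0,z,0)\in\langle x^4,xz^3\rangle$. This form vanishes at both points $(\xi_j:0:1)$, so it is zero. By the symmetry between $x$ and $y$, also $c(0,y,z,0)=0$.

*Step 2: the plane $\Pi_1$.* By Step 1, $c|_{\Pi_1}$ is $xy$ times a conic through the six general points. Hence it is zero. On $\Pi_1$ we then have $xa+yb=0$, so $(a,b)=(yf,-xf)$ for a cubic $f$. No point of $Y$ has $x=y=0$, so $f$ vanishes on $Y$. Thus $f=0$, and $w$ divides $s$.

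*Step 3: the other planes.* The entries of $s/w$ are cubics vanishing on $\Pi_2[\mathfrak m^4]$, so they are divisible by $z$. Hence $s=zw\,s'$, where $s'\in V^1_2$ vanishes on $\Pi_3[(xy,x^3,y^3)]\sqcup\Pi_4[\mathfrak m^2]$.

The quadrics through this scheme are spanned by $xy$ and $(w-z)(w-\lambda z)$. Indeed, after subtracting a multiple of $xy$, such a quadric is $w-z$ times a linear form vanishing on $\Pi_4[\mathfrak m^2]$. Two coprime quadrics have no linear syzygy, so $s'=0$. ∎

The inductive step uses a union of six lines that is a complete intersection of type $(2,3)$. The next lemma is an analogue, for this curve, of the theorem of [FMP] on canonical curves. We prove it directly.

**Lemma 10.** *There is a squarefree cubic $G\in k[x,y]$ with the following property. Let $q\in k[z,w]$ be a squarefree quadric, let $i\in\{1,2\}$, and let $m\ge2$ with $(i,m)\ne(1,4)$. Then $V(q,G)\smallsetminus L$ contains a scheme $Z$ of length $6m-3-2i$ such that every $s\in V^i_m$ vanishing on $Z$ lies in $qV^i_{m-2}+GV^i_{m-3}$.*

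*Proof.* Choose $\sigma_1,\sigma_2,\tau_1,\tau_2\in k^*$ such that the four ratios $\sigma_j/\tau_l$ are distinct. The quadrics
$$u_1=(x-\sigma_1z)(x-\sigma_2z),\qquad u_2=(y-\tau_1z)(y-\tau_2z)$$
cut out four points $p_1,\dots,p_4$ of $\Pi_1\smallsetminus L$, no three of them collinear. Their ratios $x/y$ are distinct. So there is a squarefree $G\in P_3$ vanishing at $p_1,p_2,p_3$ but not at $p_4$.

A linear change of $z,w$ fixes $G$ and $L$, so we may assume $q=zw$. Let $D=V(zw,G)$.

*Claim.* There is a scheme $Z_0\subset D\smallsetminus L$ of length $9-2i$ on which no nonzero section of $E_i(2)|_D$ vanishes.

For $i=1$, take $Z_0=\{p_1,p_2,p_3\}\sqcup\Pi_2[(x^2,y^2)]$. It lies in $D$ because $G\in(x^2,y^2)$. The quadrics through $Z_0$ are spanned by $u_1,u_2,zw$. Indeed, after subtracting a combination of $u_1$ and $u_2$, such a quadric is $z$ times a linear form vanishing at $p_1,p_2,p_3$.

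Since $D$ is a complete intersection curve, $H^0(\mathcal O_D(j))=(R/(zw,G))_j$. A section of $E_1(2)|_D$ vanishing on $Z_0$ is therefore a 4-tuple of linear combinations of $u_1,u_2$. Its coefficients define linear forms $\ell_1,\ell_2$ satisfying
$$\ell_1u_1+\ell_2u_2=\ell_3zw+\gamma G$$
for some linear form $\ell_3$ and some $\gamma\in k$. Evaluating at $p_4$ gives $\gamma=0$. The quadrics $u_1,u_2,zw$ form a regular sequence, so they have no linear syzygy. Hence $\ell_1=\ell_2=0$, and the section is zero.

For $i=2$, we have $E_2(2)=\mathcal T$. Consider the Koszul sequence
$$0\to\mathcal O(-5)\to\mathcal O(-2)\oplus\mathcal O(-3)\to\mathcal I_D\to0 .\tag{4}$$
With the vanishings listed in §1, it gives $H^1(\mathcal T\otimes\mathcal I_D)=0$. So every section of $\mathcal T|_D$ extends to $\mathbb P^3$, where it is given by a $4\times4$ matrix modulo scalars.

Let $Z_0$ consist of $p_1,p_2,p_3$ and two of the three points where a general line of $\Pi_2$ meets $D$. The first three points span $\Pi_1$, and the general line is skew to each line $\overline{p_jp_l}$. So no four of the five points are coplanar. A matrix with five such eigenvectors is scalar. This proves the Claim.

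Now let $Z$ be the disjoint union of $Z_0$ and $m-2$ general plane sections of $D$. Its length is $9-2i+6(m-2)=6m-3-2i$. Suppose that $s\in V^i_m$ vanishes on $Z$. Dividing $s|_D$ by the equations of these planes gives a section of $E_i(2)|_D$ vanishing on $Z_0$. Hence $s|_D=0$.

Finally, $H^1(E_i(m-5))=0$ because $(i,m)\neq(1,4)$. Tensoring (4) with $E_i(m)$ shows that $s\in qV^i_{m-2}+GV^i_{m-3}$. ∎

**Proposition 11.** *$M_i(4,e)$ holds for $i=1,2$ and $e\ge2$.*

*Proof.* We use induction on $e$. For $e\le3$, apply Proposition 8 and Lemma 4(a). Let $e\ge4$.

For $m\ge2$, the number $v_1(2,m)$ is divisible by 3 when $m\equiv0\pmod3$, and $v_2(2,m)$ is divisible by 3 when $m\equiv2\pmod 3$. So Proposition 7 and Lemma 4(b) settle $e\equiv0,2$ for $i=1$, and $e\equiv1,2$ for $i=2$. After Lemma 9, the remaining cases are
$$i=1,\ \ e=7,10,13,\dots\qquad\text{and}\qquad i=2,\ \ e=6,9,12,\dots$$
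In these cases 3 divides both $v_i(4,e)$ and $v_i(4,e-3)$.

Write $\Sigma=V(q_1q_2)$ with quadrics $q_1,q_2\in k[z,w]$. Lemma 10, applied to $(q_1,e)$ and to $(q_2,e-2)$, gives schemes $Z_1$ and $Z_2$ contained in $V(G)$. By induction there is a set $X'\subset\Sigma\smallsetminus(L\cup V(G))$ of $v_i(4,e-3)/3$ points on which evaluation of $V^i_{e-3}(\Sigma)$ is injective.

Put $X=Z_1\sqcup Z_2\sqcup X'$. By the table in §2, its length is
$$(12e-18-4i)+v_i(4,e-3)/3=v_i(4,e)/3 .$$

Let $s\in V^i_e$ vanish on $X$. Vanishing on $Z_1$ gives $s=q_1s_1+Gs_2$. On $Z_2$, the form $G$ is zero and $q_1$ is invertible, so $s_1$ vanishes there. Hence $s_1=q_2s_3+Gs_4$, and
$$s=q_1q_2s_3+Gs',\qquad s'=s_2+q_1s_4\in V^i_{e-3}.$$
Since $G$ vanishes at no point of $X'$, the section $s'$ vanishes on $X'$. So $q_1q_2$ divides $s'$, and therefore divides $s$. Thus $\rho^i_X$ is injective. ∎

## 7. End of the proof

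We prove Theorem 3 by induction on $d$. Propositions 7, 8 and 11 cover $d=2,3,4$. Let $d\ge5$.

If $2\le e\le4$, then $M_i(d,e)$ follows from $M_i(4,e)$ by Lemma 4(a).

If $e\ge5$, then $M_i(3,e)$ holds and 3 divides $v_i(3,e)$. Also $d-3\ge2$ and $e-3\ge2$, so $M_i(d-3,e-3)$ holds by induction. Lemma 4(b) gives $M_i(d,e)$.

This proves Theorem 3, and with it Theorems 2 and 1. ∎
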